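\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Crack fronts and buried cavities in glass from surface heights alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atomic force microscopy (AFM) has suggested that slow cracks in glass advance by linking up nanometric cavities. The evidence is disputed, and it concerns the surface only. It is shown here that surface heights alone determine the three-dimensional opening of the crack plane. The three-dimensional elastic problem is inverted in closed form. Two linear filters, which involve no material constant but Poisson's ratio $\nu$, give the true opening at the surface and the open volume down to a chosen depth. A finite frame and an unknown load add only an analytic background. The heights on any patch of surface, together with one segment known to be closed, determine the crack front and every coplanar cavity nearby, buried ones included. A cavity that narrows with depth must raise its lips by at least $2\nu/\pi$ times its width. An error bound is obtained for damage zones of finite thickness and arbitrary constitutive law. The work is theoretical and reports no new measurement.
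\end{abstract}

\section{Introduction}

Whether glass is ductile at the nanometer scale has been debated for more than twenty years. Two groups of observations point in opposite directions.

\begin{itemize}
\item Marli\`ere {\em et al.} \cite{Marliere,Celarie} imaged spots about $20$~nm long and $5$~nm wide ahead of a stress corrosion crack. They identified them as damage cavities, from the mismatch of the crack lips and from the departure of the surface depression from an $r^{-1/2}$ law. Cavitation has since been supported by further AFM work \cite{Bonamy} and by fractography \cite{Shen}, and it remains under study \cite{Kaur}.

\item On the other hand, opposite fracture surfaces match to better than $0.3$~nm \cite{Guin}. The $r^{-1/2}$ law is not the correct elastic prediction, and three-dimensional finite elements reproduce the depression without plasticity \cite{Fett}. Correlation of AFM images shows no significant departure from elasticity down to $10$~nm from the tip \cite{Han}. The debate is reviewed in \cite{Ciccotti}.
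\end{itemize}

What does a height image actually determine? The best {\em in situ} analyses \cite{Fett,Han} compare the data with the computed field of a chosen crack. Such a comparison does not tell whether another arrangement of front and cavities would give the same heights. The three-dimensional distribution of damage during propagation, a question raised in \cite{Marliere}, therefore remains open.

Existing inverse methods need more data than heights. The reciprocity gap method \cite{ABB} uses the displacement and traction on the whole boundary. Andrieux and Baranger \cite{AB} locate an emerging front numerically from the two tangential displacements. The uniqueness theorems of \cite{VVI,Aspri} use all three components, for a fault buried in a half-space with no other load. (Most of these works also locate the fault surface, whereas here the crack plane is known.)

The present paper solves the problem with one component, for a crack that reaches the surface of a specimen of unknown shape under an unknown load. The hypotheses are given in section 2 and the direct problem in section 3. The inversion formulas and the signature of a true cavity are derived in section 4. Uniqueness in the bulk is proved in section 5, and thick damage zones are treated in section 6. The consequences for the experiments are discussed in section 7.

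\section{Theoretical set-up}

The observed surface is $z=0$, and $z>0$ is the depth. The crack lies in the plane $y=0$ and advances along $x$. The following hypotheses are made only in a neighbourhood of a closed half-ball of radius $L$, centred on the surface near the tip.

\begin{enumerate}
\item[(i)] On each side of $y=0$ the glass is homogeneous, isotropic and linearly elastic, with shear modulus $\mu$ and $0<\nu<1/2$. It is in equilibrium without body forces and has finite energy. The surface $z=0$ is free of traction.
\item[(ii)] The traction is continuous across $y=0$. It need not vanish, so capillary and cohesive forces are allowed.
\item[(iii)] The opening $b(x,z)=u_y(x,0^+,z)-u_y(x,0^-,z)$ is H\"older continuous up to $z=0$, with some exponent $\gamma>0$.
\end{enumerate}

The function $b$ describes the main crack and all the cavities in its plane, whatever their shapes. Its surface value is $b_0(x)=b(x,0)$. The vertex singularity \cite{Benthem} need not be known. Throughout,
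\[
\eps=1-2\nu,\qquad \alpha=\eps/2 .
\]

The datum $H(x,y)$ is the outward displacement of the surface, averaged between $y$ and $-y$. This amounts to averaging the field with its mirror image, which preserves $b$ and removes any sliding of the faces. The load therefore need not be symmetric. The initial roughness must be subtracted, for instance by image correlation \cite{Han}. By linearity, the difference between two frames gives the change of $b$.

Multiply $b$ by a smooth cut-off equal to $1$ in the half-ball, and keep the name $b$ for the result. Let $h$ be the height produced by this compactly supported opening in an otherwise unloaded half-space, and write
\begin{equation}
H=h+h_0\qquad (x^2+y^2<L^2).\label{split}
\end{equation}
The unknown load and specimen enter through $h_0$ only. {\em The function $h_0$ extends holomorphically to all complex $\mathbf r=(x,y)$ such that}
\begin{equation}
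|\mathrm{Re}\,\mathbf r|+|\mathrm{Im}\,\mathbf r|<L.\label{lie}
\end{equation}

This follows from a reflection argument of classical type \cite{BP}. The field $\mathbf v$ corresponding to $h_0$ has no jump of displacement or traction in the half-ball, so it is smooth up to the free surface. Let $\sigma$ be its stress and $\Theta=\mathrm{tr}\,\sigma$. The Beltrami equations read $\Delta\Theta=0$ and $(1+\nu)\Delta\sigma_{ij}+\partial_i\partial_j\Theta=0$. Hence the functions
\[
t_i=\sigma_{iz}+\frac{z\,\partial_i\Theta}{2(1+\nu)}
\]
are harmonic. They vanish on $z=0$, so they extend to the whole ball by odd reflection. Since $\partial_z\Theta=2(1+\nu)\,\mathrm{div}\,\mathbf t$, integration along $z$ continues $\Theta$ analytically to the ball. The same then holds for $\sigma_{zz}$, for $\partial_zv_z$ by Hooke's law, and for $v_z$.

The continued $v_z$ is biharmonic, so it equals $f_1+(x^2+y^2+z^2)f_2$ with $f_1,f_2$ harmonic in the ball. Represent $f_1,f_2$ by Poisson's integral on a sphere $|\mathbf s|=L'<L$. The kernel is holomorphic for $|\mathrm{Re}\,\mathbf r|+|\mathrm{Im}\,\mathbf r|<L'$, because $(\mathbf r-\mathbf s)\cdot(\mathbf r-\mathbf s)$ has positive real part there. This proves the statement.

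\section{Surface displacement field}

By Betti's theorem, the height due to a unit open volume equals the stress $\sigma_{yy}$ created at its location by a unit outward force on the surface. Boussinesq's solution gives the known result \cite{Okada,Johnson}
\begin{gather}
h(x,y)=\iint g(x-x',y,z)\,b(x',z)\dd x'\dd z,\label{direct}\\
g(x,y,z)=\frac1{2\pi}\Big[\frac{3zy^2}{R^5}-\eps\,\partial_x^2\ln(R+z)\Big],\qquad R^2=x^2+y^2+z^2 .\notag
\end{gather}
The kernel is holomorphic as long as $R^2\notin(-\infty,0]$, since then $\mathrm{Re}\,R>0$. Three properties follow.

\begin{itemize}
\item[(a)] $h=O(1/(x^2+y^2))$ at infinity, and $h$ is real analytic for $y\neq0$.
\item[(b)] For real $y$, $h$ is holomorphic in $|\mathrm{Im}\,x|<|y|$. It is $O(y^{-2})$ in $|\mathrm{Im}\,x|\le\theta|y|$ for each $\theta<1$.
\item[(c)] For real $x$, $h$ is holomorphic in $\mathrm{Re}\,y>0$ and in $\mathrm{Re}\,y<0$. It is $O(|y|^{-2})$ at infinity in horizontal strips.
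\end{itemize}

Write $\tilde f(x,p)=\int f\,e^{-ipy}\dd y$. A hat denotes the Fourier transform in $x$, with wavenumber $k$, and also in $y$ when the function depends on $y$. Put $q=\sqrt{k^2+p^2}$. For $p>0$, define
\begin{equation}
V_p(x)=\iint P_p(x-x',z)\,b(x',z)\dd x'\dd z,\qquad
P_p(x,z)=\frac{pz\,K_1(p\rho)}{\pi\rho},\label{V}
\end{equation}
where $\rho^2=x^2+z^2$ and $K_1$ is the modified Bessel function. One has $\hat P_p=e^{-qz}$. The weight $pP_p$ is positive, has unit integral over the half-plane and decays exponentially. Thus {\em $pV_p(x)$ is the mean opening within a distance of order $1/p$ of the surface point $x$.}

The transform of $z/(2\pi R^3)$ is $e^{-qz}$. Moreover $3zy^2/R^5=-y\partial_y(z/R^3)$ and $\partial_z^2\ln(R+z)=-z/R^3$. Equation (\ref{direct}) therefore becomes
\begin{equation}
\hat h(k,p)=\partial_p\big(p\hat V_p\big)-\eps\,\frac{k^2}{q^2}\,\hat V_p .\label{ode}
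\end{equation}
Equivalently, $\tilde h=\partial_p(pV_p)-\eps(V_p-E_p*V_p)$, where $E_c(x)=\frac c2e^{-c|x|}$ and $*$ is convolution in $x$.

Now $pP_p(x,z)=p^2P_1(px,pz)$ and $p\,\partial_p(pP_p)=p^2Q(px,pz)$. Both $P_1$ and $Q$ are $O(1/\rho)$ at the origin and decay exponentially, and their integrals are $1$ and $0$. Hypothesis (iii) then gives, uniformly in $x$ as $p\to\infty$,
\begin{equation}
pV_p(x)=b_0(x)+O(p^{-\gamma}),\qquad \tilde h(x,p)=O(p^{-1-\gamma}).\label{decay}
\end{equation}
Also $\tilde h$ is bounded for small $p$, because $P_p$ and $|p\,\partial_pP_p|$ are at most $Cz/\rho^2$. So $h$ is bounded and continuous, including on the crack line. Together with (a), this shows that $h$ is finite in the norm
\[
\|f\|=\int\sup_x|f(x,y)|\dd y .
\]

\section{Measurement of nanometric cavities ahead of the crack tip}

\subsection{Inversion}

At fixed $k$, equation (\ref{ode}) is a first order differential equation in $p$. Since $p\,\partial_p\ln(p^{2\nu}q^\eps)=1-\eps k^2/q^2$, it can be written
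\begin{equation}
\partial_p\big(p^{2\nu}q^{\eps}\,\hat V_p\big)=(q/p)^{\eps}\,\hat h(k,p).\label{exact}
\end{equation}
The bracket tends to $0$ as $p\to0$, because $\nu>0$ and $\hat V_p$ is bounded. It tends to $\hat b_0(k)$ as $p\to\infty$. This gives the first result. {\em For every probing depth $1/m$,}
\begin{align}
\hat V_m(k)&=m^{-2\nu}\int_0^m p^{-\eps}\Big(\frac{k^2+p^2}{k^2+m^2}\Big)^{\alpha}\hat h(k,p)\dd p,\label{invV}\\
\hat b_0(k)&=\int_0^\infty\Big(1+\frac{k^2}{p^2}\Big)^{\alpha}\hat h(k,p)\dd p.\label{invb}
\end{align}

To express these filters in real space, use the identity
\begin{equation}
\Big(\frac{X+Y}{X+Z}\Big)^\alpha=1+\frac{\cos\pi\nu}{\pi}\int_Z^Y\Big(\frac{Y-s}{s-Z}\Big)^\alpha\frac{\dd s}{X+s},\label{stieltjes}
\end{equation}
valid for $X>0$ and $Y,Z\ge0$. It is Cauchy's formula in $X$, with the contour shrunk onto the cut between $-Y$ and $-Z$, and with $\sin\pi\alpha=\cos\pi\nu$.

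Take $(X,Y,Z)=(k^2,p^2,m^2)$. The factor $[(k^2+p^2)/(k^2+m^2)]^\alpha$ is then the transform of a kernel $M_{p,m}$, equal to $\delta$ plus a superposition of the $E_c$ with $c$ between $p$ and $m$. The weights of this superposition have the sign of $p-m$, and their sum is $(p/m)^\eps-1$. For $p<m$, the total variation of $M_{p,m}$ is thus at most $2$. Hence $V_m=T_mh$, where
\begin{equation}
T_mf=m^{-2\nu}\int_0^mp^{-\eps}\,M_{p,m}*\tilde f(\cdot,p)\dd p,\qquad
\sup_x|T_mf|\le\frac{\|f\|}{\nu}.\label{T}
\end{equation}
The recovery of $V_m$ is therefore Lipschitz stable, with a constant independent of $m$.

Take instead $(X,Y,Z)=(p^2,k^2,0)$ and $s=\tau^2k^2$. One has
\[
\int_0^\infty\frac{\tau k^2\cos py}{p^2+\tau^2k^2}\dd p=\frac\pi2|k|e^{-\tau|ky|},
\]
and $|k|e^{-t|k|}$ is the transform of $(t^2-x^2)/[\pi(t^2+x^2)^2]$. Formula (\ref{invb}) becomes $b_0=Sh$, where
\begin{multline}
Sf(x)=\pi f(x,0)\\+\frac{\cos\pi\nu}{\pi}\int_0^1\!\dd\tau\,(\tau^{-2}-1)^\alpha\!\int\!\dd y\!\int\!\dd\xi\,
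\frac{\tau^2y^2-\xi^2}{(\tau^2y^2+\xi^2)^2}\,f(x+\xi,y).\label{S}
\end{multline}
This is understood after averaging in $x$ with any smooth compactly supported window $\phi$. The integrals then converge absolutely whenever $\|f\|<\infty$. Indeed $2\alpha<1$, and the $L^1$ norm of $e^{-t|\partial_x|}|\partial_x|\phi$ is bounded uniformly in $t$.

Ahead of a brittle crack, $Sh$ is exactly zero, whatever the front shape and the forces between the faces. Over a cavity, it equals the width.

The filter $T_m$ looks below the surface. Since $b\ge0$, the open volume in any region $\mathcal C$ of the crack plane satisfies
\begin{equation}
\iint_{\mathcal C}b\ \le\ \frac{T_mh(x)}{\inf_{(x',z)\in\mathcal C}P_m(x-x',z)}.\label{volume}
\end{equation}
A main crack at a distance $d$ from the point $x$ contributes at most $(\max b)\frac2\pi\int_{md}^\infty sK_1(s)\dd s$ to $mV_m(x)$, which is exponentially small in $md$. Probing with an exponential weight is the idea of Ikehata's enclosure method \cite{Ikehata}.

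\subsection{Signature of a true cavity}

Suppose $\partial_zb$ is integrable. Integrating (\ref{ode}) over $p>0$ shows that the transform of $\pi h(\cdot,0)$ is $\hat b_0-\eps\int_0^\infty k^2q^{-2}\hat V_p\dd p$. Integration by parts in depth gives $q\hat V_p=\hat b_0+\int\partial_z\hat b\,e^{-qz}\dd z$.

Now $\int_0^\infty k^2q^{-3}\dd p=1$. By section 3, $\int_0^\infty k^2q^{-2}e^{-qz}\dd p$ is the transform of
\[
\tfrac12\,\partial_x^2\ln(\rho+z)=-\partial_z\omega,\qquad \omega(x,z)=\frac{z}{2\rho(\rho+z)}>0 .
\]
Integrating from $z$ to $\infty$ gives $\int_0^\infty k^2q^{-3}e^{-qz}\dd p=\hat\omega$. Therefore
\begin{equation}
\pi h(x,0)=2\nu\,b_0(x)-\eps\iint\omega(x-x',z)\,\partial_zb(x',z)\dd x'\dd z.\label{lips}
\end{equation}
Apply this to the contribution of a single cavity. {\em A cavity whose opening does not increase with depth raises its lips:}
\begin{equation}
h(x,0)\ \ge\ \frac{2\nu}{\pi}\,b_0(x).\label{rim}
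\end{equation}

If the opening depends only on the distance to the centre of the mouth, the integral in (\ref{lips}) at the centre equals $-b_0\int_0^\pi\sin^2\varphi\dd\varphi/[2(1+\sin\varphi)]=-(2-\pi/2)b_0$. For any radial profile, the central lip height is then
\begin{equation}
h=\frac{b_0}{\pi}\Big[1-(1-2\nu)\Big(\frac\pi2-1\Big)\Big].\label{semi}
\end{equation}

Finally, letting $p\to0$ in (\ref{ode}) gives, with no assumption on the shape,
\begin{equation}
\int h(x,y)\dd y=\frac{2\nu}{\pi}\iint\frac{z\,b(x',z)}{(x-x')^2+z^2}\dd x'\dd z .\label{sum}
\end{equation}
Every cavity thus adds a positive area to every transverse profile. A pit made by removing material adds a negative area to the profiles that cross it.

\subsection{Finite frames and unknown load}

Let $\chi$ be the indicator of the frame $|x|,|y|<a$, with $a<L/2$. {\em When the filters are applied to the measured frame, they give, for $|x|<a$,}
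\begin{equation}
S(\chi H)=b_0+B,\qquad T_m(\chi H)=V_m+B_m,\label{frame}
\end{equation}
{\em where $B$ and $B_m$ are holomorphic in the whole complex disc $|x|<a$.}

Indeed $B=Sf$ and $B_m=T_mf$, with $f=\chi h_0-(1-\chi)h$. For each real $y$, $f(\cdot,y)$ continues holomorphically from $(-a,a)$ to the disc. This follows from (\ref{lie}) if $|y|<a$ and from (b) otherwise. Fix $a''<a'<a$. On the real axis and in the disc $|x|\le a'$, one has $|f|\le F(y)=C/(a^2+y^2)$.

With $t=\tau|y|$ and $\xi=x'-x$, the kernel in (\ref{S}) is $-\frac12[(\xi+it)^{-2}+(\xi-it)^{-2}]$. In the first term, replace the segment $-a'<x'<a'$ by the upper semicircle. In the second, replace it by the lower one. For complex $|x|\le a''$ and all $t\ge0$, the poles remain at least $a'-a''$ away from their contours. The inner integral is therefore holomorphic in $x$ and $O(F(y))$ uniformly in $\tau$. Integration over $y$ and $\tau$ proves the claim for $B$.

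For $B_m$, write
\[
E_c*f=\frac c2\int_{-\infty}^xe^{-c(x-x')}f\dd x'+\frac c2\int_x^\infty e^{-c(x'-x)}f\dd x' ,
\]
and join $x$ to $-a'$ and $a'$ by straight segments. This is holomorphic in $|x|<a'$, and $O(F(y))$ uniformly for $0<c\le m$. The superposition (\ref{T}) preserves holomorphy, which completes the proof.

Equation (\ref{frame}) yields an exact criterion. {\em Let $I$ be an interval of the frame, ahead of the tip, which contains a segment where $b_0=0$. There is no surface cavity in $I$ if and only if $S(\chi H)$ is analytic on $I$.} For if it is analytic, then so is $b_0$, which vanishes on a segment. The converse is immediate.

By Cauchy's inequalities, $B$ differs on $|x|\le r<a'$ from a polynomial of degree $n$ by at most
\[
\frac{(r/a')^{n+1}}{1-r/a'}\ \max_{|x|=a'}|B| .
\]
Near a cavity much smaller than the frame, the background can therefore be interpolated from the closed segments on either side.

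The effect of noise is also explicit. Consider white noise of standard deviation $\eta$ on pixels of side $\Delta$, and average the output over a length $\ell$ in $x$. Since $|\hat M_{p,m}|\le1$ for $p<m$, each term $M_{p,m}*\tilde f$ in (\ref{T}) has a standard deviation of at most $\eta\Delta\sqrt{2a/\ell}$. By Minkowski's inequality, that of the mean opening $mT_m$ is at most
\begin{equation}
\frac{m\eta\Delta}{2\nu}\sqrt{\frac{2a}{\ell}}.\label{noise}
\end{equation}

\section{Crack front and cavities in the bulk}

The unknown background might conceivably hide a buried cavity. It does not.

{\em Consider two states satisfying (i)--(iii) with the same $\nu$ and $L$. Their loads and specimens may differ. Suppose that their heights $H$ agree on a non-empty open subset of the disc $x^2+y^2<L^2$, and that their surface openings agree on some segment of $(-L,L)$. Then their openings agree throughout the half-disc $x^2+z^2<L^2$.}

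The segment may be any piece of intact ligament. The length $L$ is the size of the region where (i)--(iii) hold, and can be far larger than the frame.

For the proof, subtract the two displacement fields. The equations involve only $\nu$, and the identities used below hold for $b$ of either sign. There are four steps.

{\em 1. The surface opening vanishes.} The difference $H$ is even in $y$, continuous, and analytic in each half of the disc. It therefore vanishes in the whole disc. Apply (\ref{frame}) to a small frame centred at any point of $(-L,L)$. This shows that $b_0=-B$ is analytic on $(-L,L)$. As $b_0$ vanishes on a segment, it vanishes on $(-L,L)$.

{\em 2. The transform $\tilde h$ is exponentially small.} Fix $d<L'<L$ and a real $x$ with $|x|\le L'$. For small real $y$, $h=-h_0$. By (\ref{lie}), $h_0(x,\cdot)$ is holomorphic and bounded in a thin rectangle around the imaginary segment $|\mathrm{Im}\,y|\le L'-|x|$, uniformly in $x$. Together with (c), this continues $h(x,\cdot)$ to the whole strip $|\mathrm{Im}\,y|\le L'-|x|$, with a uniform integrable bound. Shifting the contour gives $|\tilde h(x,p)|\le Ce^{-p(L'-|x|)}$.

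Use this bound for $|x|<d$, and (\ref{decay}) for $|x|\ge d$. One obtains, for all real $x$,
\begin{equation}
|\tilde h(x,p)|\le C\,p^{-1-\gamma}e^{-\kappa(d-|x|)}\qquad(p\ge1/L,\ \ 0\le\kappa\le p).\label{small}
\end{equation}
By step 1, also $|b_0(x)|\le Ce^{-\kappa(d-|x|)}$.

{\em 3. So is $V_m$.} Integrate (\ref{exact}) from $m$ to infinity instead of from $0$ to $m$:
\begin{equation}
m^{2\nu}V_m=G_m*b_0-\int_m^\infty p^{-\eps}M_{p,m}*\tilde h(\cdot,p)\dd p .\label{down}
\end{equation}
Here $G_m$ is the Bessel potential kernel, with transform $(k^2+m^2)^{-\alpha}$. It is positive and even, and so is $M_{p,m}$ for $p>m$. Both have finite exponential moments of any order $\kappa<m$.

For such a kernel $J$, the inequality $e^{\kappa|\xi|}\le2\cosh\kappa\xi$ gives $J*e^{\kappa|x|}\le2\hat J(i\kappa)e^{\kappa|x|}$. Choose $\kappa=\theta m$ with $\theta<1$. Then
\[
\hat G_m(i\kappa)=m^{-\eps}(1-\theta^2)^{-\alpha},\qquad
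\hat M_{p,m}(i\kappa)\le(p/m)^\eps(1-\theta^2)^{-\alpha}.
\]
Inserting (\ref{small}) in (\ref{down}) yields $|V_m(x)|\le C_{\theta,d}\,e^{-\theta m(d-|x|)}$ for $m\ge1/L$. Since $\theta<1$ and $d<L$ are arbitrary,
\begin{equation}
V_m(x)=O(e^{-mt_0})\quad\text{as }m\to\infty,\quad\text{for every }0<t_0<L-|x|.\label{Vsmall}
\end{equation}

{\em 4. The opening vanishes at depth.} Put
\[
c(x,\rho)=\int_0^\pi b(x+\rho\cos\varphi,\rho\sin\varphi)\sin\varphi\dd\varphi .
\]
Using $\rho K_1(m\rho)=m\int_\rho^\infty e^{-mt}\sqrt{t^2-\rho^2}\dd t$, definition (\ref{V}) becomes
\[
V_m(x)=\frac{m^2}{\pi}\int_0^\infty e^{-mt}A(t)\dd t,\qquad A(t)=\int_0^t\sqrt{t^2-\rho^2}\;c(x,\rho)\dd\rho .
\]
The function $A$ is continuous and $O(t)$. The entire function $m\mapsto\int_0^{t_0}e^{m(t_0-t)}A(t)\dd t$ is of exponential type. It is bounded on the imaginary axis and, by (\ref{Vsmall}), on the real axis. The Phragm\'en--Lindel\"of theorem in each quadrant makes it constant, and the limit $m\to-\infty$ makes it zero. Hence $A=0$ on $[0,t_0]$. Uniqueness for Abel's equation then gives $c(x,\rho)=0$ whenever $|x|+\rho<L$.

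The end of the argument is that of Courant and Hilbert \cite{CH}. Suppose a continuous function $f(x',z)$ has zero integral on all the semicircles of centre $(x,0)$ and radius $\rho$ with $|x|+\rho<L$. Its integrals over the corresponding half-discs then vanish too. Differentiating these in $x$ shows that $x'f$ has the same property as $f$. By induction, so does $f$ times any polynomial in $x'$. Weierstrass's theorem gives $f=0$ on each semicircle. Taking $f=zb$ completes the proof.

Neither the condition on a segment nor the condition $\nu>0$ can be dropped. A rigid separation of the two halves along $y$ changes $b$ and leaves $H$ unchanged. For $\nu=0$, every plane strain field satisfies the free surface condition with $H=0$, so any opening independent of depth is invisible.

\section{Thick damage zones and nano-ductility}

Ductile cavities would be surrounded by flow, and would not lie exactly in one plane. Assume therefore that elasticity holds only for $|y|>w$. Inside the band $|y|<w$, assume only that the stress is symmetric, in equilibrium, zero in the voids and free of traction at $z=0$. No constitutive law is imposed there.

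Remove the band from the symmetrised field and bring the two sides together. The jump $b=u_y(x,w,z)-u_y(x,-w,z)$ is now the total extension of the band. The heights inside the band are not used, so the AFM tip need not enter a cavity.

Apply the principle of virtual work to mirror-symmetric test fields that are independent of $y$ inside the band. It shows that the joined body is in equilibrium with a membrane stress on $y=0$,
\[
N_{ij}(x,z)=\int_{-w}^w\sigma_{ij}\dd y,\qquad i,j\in\{x,z\}.
\]
Suppose $N$ is square integrable, cut it off together with $b$, and let $h$ be the height produced by both. The remainder $h_0$ still satisfies (\ref{lie}). {\em The error made by ignoring $N$ obeys}
\begin{equation}
\|mT_mh-mV_m\|_{2}\le\frac1{\nu\mu}\int_0^\infty\min\Big(m,\frac1z\Big)\,\|N(\cdot,z)\|_{2}\dd z,\label{band}
\end{equation}
where $\|\cdot\|_2$ is the $L^2$ norm in $x$ and tensors carry the Euclidean norm.

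By reciprocity, $N$ adds $-\int\hat N_{ij}e_{ij}\dd z$ to $\hat h$. Here $e$ is the strain amplitude under a unit sinusoidal normal traction of wavevector $(k,p)$. With $s=qz$,
\[
2\mu e_{xx}=\frac{k^2}{q^2}(\eps-s)e^{-s},\quad 2\mu e_{zz}=(\eps+s)e^{-s},\quad 2\mu|e_{xz}|=|k|z\,e^{-s}.
\]
These components therefore have norm at most $\psi(s)/\mu$, where $\psi(s)=(\frac12+s^2)^{1/2}e^{-s}\le2^{-1/2}$. By (\ref{invV}), the weight of $|\hat N(k,z)|$ in the error is at most
\[
W=\frac1\mu\int_0^m\Big(\frac{mq}{p\sqrt{k^2+m^2}}\Big)^{\eps}\psi(qz)\dd p .
\]
Since $q\le\sqrt{k^2+m^2}$, one has $W\le m/(\nu\mu)$. Since $m\le\sqrt{k^2+m^2}$, one also has $\mu zW\le\int_0^\infty t^{-\eps}s^\eps\psi(s)\dd t$, with $t=pz\le s$. The function $s^\eps\psi(s)$ never exceeds $2^{-1/2}$, and it decreases for $s\ge2$. Splitting the integral at $t=2$ gives
\[
\mu zW\le\frac{2^{2\nu}}{2\sqrt2\,\nu}+\int_2^\infty\psi\dd t\le\frac1{\sqrt2\,\nu}+\frac12<\frac1\nu .
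\]
Plancherel's theorem and Minkowski's inequality now give (\ref{band}).

Suppose the stress averaged across the band is at most $\bar\sigma$, and the cut-off has radius $D\ge1/m$. The root mean square error over $|x|<D$ is then at most
\[
2w\,\frac{\bar\sigma}{\nu\mu}\,(1+\ln mD).
\]
It is set by the elastic strain $\bar\sigma/\mu$, and does not grow with the inelastic extension being measured.

\section{Discussion}

Take $\nu=0.2$ as representative of silicate glasses. By (\ref{rim}), a cavity $5$~nm wide that narrows with depth raises its lips by at least $0.63$~nm. For a semicircular cavity, (\ref{semi}) gives $1.05$~nm. The roughness quoted in \cite{Marliere} is $0.25$~nm, and the frames there span $2$~nm in height. If the spots are openings of the reported width, rims of a substantial fraction of that range should grow with them. The text of \cite{Marliere} mentions no rims. This is a prediction to be checked on the raw frames, which were not available for this work. Similar ridges are known along volcanic fissures, where they were computed in two dimensions \cite{Pollard}.

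White noise should not prevent such a check. For a $75$~nm frame, take the illustrative values $\Delta=0.3$~nm, $\eta=0.1$~nm, $\ell=20$~nm and $1/m=5$~nm. The bound (\ref{noise}) on the mean opening is then $0.03$~nm. Drift, tip shape, imperfect removal of the roughness and interpolation of the background are not included in this figure, and may well dominate.

The second argument of \cite{Marliere} was the difference between the depression profiles along and across the crack. Equation (\ref{lips}) shows that the forward direction is already special in linear elasticity. On the closed ligament, only the depth gradient of the opening contributes, with a factor $1-2\nu$. The criterion of section 4.3 replaces this comparison and needs no reference profile.

The results have three limits. First, they rest on continuum mechanics with small displacements, and a cavity of $20\times5$~nm$^2$ is at the edge of that description. Section 6 removes the constitutive assumption near the cavity, but its worst-case bound loses its force when $\bar\sigma(1+\ln mD)$ approaches $\nu\mu$. Second, damage spread far from the crack plane is not covered. Third, stability is proved for the averages $V_m$, not for the detailed shape at depth. A detail of wavenumber $k$ at depth $z$ reaches the surface damped roughly as $e^{-|k|z}$. The uniqueness of section 5 is a statement about exact data.

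\section{Conclusion}

The relation between the opening of a crack plane and the heights of the free surface has been inverted in closed form. The true surface opening and the depth-weighted open volume follow from two filters whose only material constant is Poisson's ratio. A finite frame and an unknown load add an analytic background. Despite this background, one patch of heights and one closed segment determine the front and all coplanar cavities, at the surface and in the bulk.

Whether a given glass cavitates remains an experimental question. It can now be addressed by measuring the opening itself, during propagation and below the surface, from height images of the kind already recorded.

\end{document}
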